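\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\cN}{\mathcal N}
\newcommand{\cF}{\mathcal F}
\newcommand{\cE}{\mathcal E}
\newcommand{\cJ}{\mathcal J}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\RE}{Re}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Real zeroes with general coefficients]{Real zeroes of spherical, flat and hyperbolic random functions with general coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Take non-degenerate i.i.d.\ real coefficients $\xi_0,\xi_1,\ldots$, and let $N_n(I)$ count the zeroes in an interval $I$ of the associated spherical (Kostlan) polynomial, Weyl polynomial, or flat or hyperbolic random analytic function. For coefficients attracted to an $\alpha$-stable law, $0<\alpha\le2$, we find $\lim n^{-1/2}\E N_n(I)$ explicitly and show that $n^{-1/2}\Var N_n(I)$ converges. The interval may contain the origin, and for the polynomials it may be the whole line. If $\alpha<2$, the limiting density is strictly smaller than the Gaussian one, which proves a conjecture of Flasche and Kabluchko. For both polynomial families, $N_n(\R)$ obeys a central limit theorem as soon as $\xi_0$ has a finite moment of some positive order. Without any moment assumption, $\limsup n^{-1/2}\E N_n(\R)$ is bounded by an absolute constant.
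\end{abstract}

\maketitle

\section{Introduction and statement of results}

\subsection{Introduction}
Let $\xi,\xi_0,\xi_1,\ldots$ be i.i.d.\ real random variables that are not almost surely constant. For the polynomial $\sum_{k\le n}\xi_kz^k$, the influence of the law of $\xi$ on the number of real zeroes has been studied in detail. The mean is asymptotic to $\frac2\pi\log n$ for Gaussian coefficients (Kac \cite{Kac}) and for all centered laws attracted to the normal law, and a non-zero expectation halves it (Ibragimov and Maslova \cite{IM}). Symmetric stable coefficients give a larger constant (Logan and Shepp \cite{LS}). Maslova \cite{Ma} proved a central limit theorem, and S\"oze \cite{So2} showed that the mean is $O(\log n)$ for every law. We prove counterparts of these results for four ensembles whose number of real zeroes has order $\sqrt n$.

\subsection{Four families of random analytic functions}
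We consider $P_n(z)=\sum_{k\ge0}f_k\xi_kz^k$, where $f_k=f_{n,k}\ge0$ and
\[
f_k^2=\begin{cases}
\binom nk&\text{spherical polynomials (SP)},\quad \kappa=1,\\
n^k/k!&\text{flat analytic function (FAF)},\quad \kappa=0,\\
\binom{n+k-1}k&\text{hyperbolic analytic function (HAF)},\quad \kappa=-1,\\
\one_{\{k\le n\}}n^k/k!&\text{Weyl polynomials (WP)},\quad \kappa=0.
\end{cases}
\]
The number $\kappa$ is the sign of the curvature of the underlying geometry. Let $\ell(dx)=dx/(1+\kappa x^2)$ be the corresponding length measure, restricted to $(-1,1)$ in the HAF and WP cases.

An interval $I\subset\R$ is \emph{admissible} if it is bounded in the FAF case and relatively compact in $(-1,1)$ in the HAF case. In the SP and WP cases every interval is admissible, including $\R$. We put $I_\pm=\{x>0:\pm x\in I\}$. The number of zeroes of $P_n$ in $I$, with multiplicities, is $N_n(I)$, and we set it to $0$ if $P_n\equiv0$.

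For Gaussian coefficients the mean of $N_n(I)$ is explicit \cite{EK}. Variance asymptotics and central limit theorems are proved by Dalmao \cite{Da} for SP and by Do and Vu \cite{DV} for WP. Tao and Vu \cite{TV} proved universality of the mean for centered coefficients with a finite moment of order $2+\eps$. Flasche and Kabluchko \cite{FK} showed that
\begin{equation}\label{eq:FK}
n^{-1/2}\,\E N_n(I)\to\ell(I)/\pi
\end{equation}
when $\E\xi=0$, $\E\xi^2=1$, and $I$ is a compact interval avoiding $0$ (and lying in $(-1,1)$ for HAF and WP). They remarked that their proof adapts to the normal domain of attraction. They left open the intervals containing $0$, and conjectured that stable domains of attraction lead to a different density.

For non-Gaussian Weyl polynomials, Aguirre, Nguyen and Wang \cite{ANW2} found the variance on positive intervals when $\xi$ is centered and subgaussian. Aguirre and Nguyen \cite{AN} then proved the central limit theorem for such $\xi$ on the positive half-line, and on $\R$ if $\xi$ is also symmetric. The spherical case is posed in \cite[Problem 1.12]{ANW1}, listed as open in \cite{DNO}, and conjectured in \cite{AN}.

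\subsection{Assumption on the coefficients}
Put $S_m=\xi_1+\dots+\xi_m$. Our first two theorems use the following assumption.

\medskip\noindent
\textbf{(A)} There are $b_m>0$ such that $S_m/b_m$, suitably centered, converges in distribution to a non-degenerate $\alpha$-stable law, $0<\alpha\le2$. Moreover, either (A1) $S_m/b_m$ itself converges in distribution, or (A2) $|S_m|/b_m\to\infty$ in probability.

\medskip
The second sentence is automatic for $\alpha\ne1$. Indeed, (A2) holds if $\alpha>1$ and $\E\xi\ne0$, and (A1) holds in the other cases. For $\alpha=1$ it is a condition on the truncated means, which holds for instance if $\xi$ is symmetric.

Under (A1) the limit is strictly stable. Its characteristic function is $\exp(-c|v|^\alpha(1-i\gamma\sgn v))$ for some $\gamma\in\R$, with $\gamma=0$ if $\alpha=2$. For a standard normal variable $\mathsf g$ put
\[
\mathsf A(a)=\E|1+a\mathsf g|^\alpha,\qquad \mathsf B(a)=\E\bigl[|1+a\mathsf g|^\alpha\sgn(1+a\mathsf g)\bigr],
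\]
and define
\begin{equation}\label{eq:rho}
\rho(\alpha,\gamma)=\frac1{2\pi^2}\Bigl(\frac2\alpha\Bigr)^{3/2}\int_0^\infty\log\frac{\mathsf A(a)^2+\gamma^2\mathsf B(a)^2}{1+\gamma^2}\,\frac{da}{a^2}.
\end{equation}
Under (A2) we use the convention $\gamma=\infty$ and $\rho(\alpha,\infty)=0$.

\subsection{Main results}
Unless stated otherwise, $P_n$ is any of the four families and $I$ is admissible.

\begin{theorem}\label{thm:mean}
Under {\rm(A)},
\begin{equation}\label{eq:mean}
\lim_{n\to\infty}\frac{\E N_n(I)}{\sqrt n}=\rho(\alpha,\gamma)\,\ell(I_+)+\rho(\alpha,0)\,\ell(I_-),
\end{equation}
and $N_n(I)/\sqrt n$ converges almost surely to the same limit. We have $\rho(2,0)=1/\pi$, whereas
\[
\rho(\alpha,\gamma)\le\rho(\alpha,0)<1/\pi\qquad\text{for }\alpha<2.
\]
For finite $\gamma$, the constant $\rho(\alpha,\gamma)$ vanishes exactly when the stable law is concentrated on a half-line.
\end{theorem}

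\begin{theorem}\label{thm:var}
Under {\rm(A)} there are constants $V_+,V_-,V_0$, depending only on $(\alpha,\gamma)$, such that
\[
\lim_{n\to\infty}\frac{\Var N_n(I)}{\sqrt n}=V_+\ell(I_+\setminus I_-)+V_-\ell(I_-\setminus I_+)+V_0\ell(I_+\cap I_-).
\]
This limit is positive if and only if \eqref{eq:mean} is positive. In that case
\begin{equation}\label{eq:clt}
\frac{N_n(I)-\E N_n(I)}{\sqrt{\Var N_n(I)}}\ \overset{d}{\longrightarrow}\ \mathsf g .
\end{equation}
\end{theorem}

\begin{corollary}\label{cor}
There is a universal constant $V>0$ with the following property. If $\xi$ has finite variance, or more generally is attracted to the normal law, and $\E\xi=0$, then \eqref{eq:FK} holds and $n^{-1/2}\Var N_n(I)\to V\ell(I)$ for every admissible $I$. If instead $\E\xi\ne0$, the same is true with $\ell(I_-)$ in place of $\ell(I)$.
\end{corollary}

For the central limit theorem no domain of attraction is needed.

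\begin{theorem}\label{thm:clt}
Suppose only that $\E|\xi|^{p_0}<\infty$ for some $p_0>0$. Let $I$ contain $(-\eps_0,0)$ for some $\eps_0>0$; for example, $I=\R$ in the SP and WP cases. Then $\E N_n(I)$ and $\Var N_n(I)$ are both $n^{1/2+o(1)}$, and \eqref{eq:clt} holds.
\end{theorem}

The last theorem describes what remains of \eqref{eq:mean} for an arbitrary law.

\begin{theorem}\label{thm:all}
Consider the SP or the WP case.
\begin{enumerate}
\item[(a)] There is an absolute constant $C_0$ such that $\limsup_{n}n^{-1/2}\E N_n(\R)\le C_0$ for every non-degenerate law of $\xi$.
\item[(b)] For every $0<q<2$ there is a symmetric law with $\E|\xi|^q<\infty$ for which $n^{-1/2}\E N_n(\R)$ does not converge.
\end{enumerate}
\end{theorem}

\subsection{Method of proof}
As in \cite{FK}, we cut the line into windows of length $n^{-1/2}$ and prove a functional limit theorem in each window. The limit is now the convolution of a L\'evy noise with a Gaussian kernel. Its zero intensity is computed in Section~\ref{sec:int}.

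In Section~\ref{sec:win} we show that the number of zeroes in a window is almost a function of a short block of coefficients. Localization of this kind was used in \cite{NSV} and \cite{AN}, and the pairing of reflected windows is also in \cite{AN}. Here it rests on a one-dimensional bound for the probability of small values, proved by a Fourier argument in the spirit of \cite{IM,FK}. Positivity of the variance comes from Leonov's coboundary criterion \cite{Le} and the principle that bounded fluctuations force periodicity; compare \cite{AGL}. For Theorem~\ref{thm:clt} we locate a scale at which the tail of $\xi$ behaves regularly.

Section~\ref{sec:all} treats arbitrary laws. The combination of Tur\'an's lemma with the Newton polygon is S\"oze's idea \cite{So1}, and the use of relative anti-concentration goes back to \cite{So2}.

\subsection{Comments}
Formula \eqref{eq:rho} is an analogue of the formula in \cite{LS}; see \cite{AS} for Rice formulas for stable processes. Exactly symmetric stable coefficients with binomial weights were considered by Farahmand \cite{Fa}, whose abstract reports an increase over the Gaussian case. By Theorem~\ref{thm:mean}, the leading term as $n\to\infty$ decreases.

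Among the laws satisfying (A), the relation \eqref{eq:FK} holds for all $I$ if and only if $\alpha=2$ and $\E\xi=0$. We have not been able to decide whether a law outside every domain of attraction can satisfy \eqref{eq:FK} for all $I$.

\subsection{Notation}
Positive constants $C,c$ may depend on the law of $\xi$, on $I$ and on other fixed parameters, but never on $n$ or on the window. Constants denoted by $C_0$ are absolute. Their values are not the same at each occurrence, and $n$ is always large. We write $\|\cdot\|_q$ for the $L^q(\P)$-norm, $|g|_R=\max_{|u|\le R}|g(u)|$, and $r_n=\lceil\log^2n\rceil$. In Sections 2--4 we assume that $\E|\xi|^{p_0}<\infty$ for some $p_0\in(0,1]$. This follows from (A).

\section{Weak convergence to a stationary process in a small window}

\subsection{Windows and weights}
The \emph{bulk} is the interval $[n^{-2/5},x_*]$. Here $x_*=n^{2/5}$ for SP and $x_*=1-n^{-2/5}$ for WP. For FAF and HAF, $x_*$ is a constant with $\bar I\subset(-x_*,x_*)$, and $x_*<1$ for HAF. Put
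\[
\mu=\mu(x)=\frac{nx^2}{1+\kappa x^2},\qquad m=m(x)=\frac{2\sqrt n\,x}{1+\kappa x^2}.
\]
In the bulk, $n^{1/10}\le m\le C\sqrt n$. Let $k_0$ maximize $f_kx^k$, and define
\[
w_k=\frac{f_kx^k}{f_{k_0}x^{k_0}}\le1,\qquad t_k=\frac{k-k_0}m,\qquad e_k(u)=w_ke^{2ut_k}.
\]
The following lemma is proved in Section~\ref{sec:aux}.

\begin{lemma}\label{lem:w}
The sequence $(w_k)$ is log-concave. Uniformly in the bulk, $k_0=\mu+O(1)$ and
\begin{equation}\label{eq:w}
\log w_k=-t_k^2+O\bigl((1+|t_k|^3)/m\bigr)\qquad\text{for }|t_k|\le r_n .
\end{equation}
For each fixed $A>0$ we have $w_k\le C_Ae^{-A|t_k|}$ for all $k$. In the SP and WP cases the constants do not depend on $I$.
\end{lemma}

Define $x(s)$ by $\sqrt n\int_0^{x(s)}(1+\kappa y^2)^{-1}dy=s$. Along this curve,
\begin{equation}\label{eq:der}
\frac{d\log x}{ds}=\frac2m,\qquad\frac{d\mu}{ds}=m,\qquad\Bigl|\frac{dm}{ds}\Bigr|\le C.
\end{equation}
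The \emph{windows} are the intervals $W_j=(x(j),x(j+1)]$, $j\in\mathbb N$, whose closures lie in the bulk. There are $O(\sqrt n)$ of them. When working with $W_j$ we take $x=x(j)$. Put
\[
X_j^\pm=N_n(\pm W_j),\qquad \cF_{j,r}=\sigma(\xi_k:|t_k|\le r),\qquad1\le r\le r_n .
\]
By \eqref{eq:der}, the indices in $\cF_{j,r}$ lie strictly between $\mu(x(j-2r))$ and $\mu(x(j+2r))$. Hence
\begin{equation}\label{eq:indep}
(\cF_{i,r})_{i\le j}\quad\text{and}\quad(\cF_{i,r})_{i\ge j+4r}\quad\text{are independent.}
\end{equation}

\subsection{Normalization}
For $b\ge1$ consider
\[
F^\pm(u)=\frac1b\sum_k(\pm1)^k\xi_ke_k(u).
\]
This is $P_n(\pm xe^{2u/m})$ times a function without zeroes. By \eqref{eq:der}, if $x=x(j)$ and $i$ is fixed, then $W_{j+i}$ corresponds to $u\in(i+o(1),i+1+o(1)]$.

Let $G(y)=\E\min(1,\xi^2/y^2)$. We use two kinds of normalization, and attach parameters $\Lambda$ and $p$ to each.
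\begin{itemize}
\item The \emph{crude} normalization is $b=1$, with $\Lambda=n$ and $p=p_0$.
\item A normalization is \emph{regular} if, for some fixed $\delta\in(0,1]$,
\begin{equation}\label{eq:reg}
mG(yb)\le Cy^{-\delta}\quad(y\ge1),\qquad mG(b/y)\ge cy^\delta\quad(1\le y\le b).
\end{equation}
Then we put $\Lambda=1$ and $p=\delta/2$. Since $G(b)\ge G(1)/b^2$, we have $b\ge c\sqrt m$.
\end{itemize}
In both cases let $M=\E[\xi;|\xi|\le b]$, $\eta_k=(\xi_k-M)/b$ and $d=mM/b$. Thus
\begin{equation}\label{eq:dec}
F^\pm=\Phi^\pm+\frac Mb\sum_k(\pm1)^ke_k,\qquad\Phi^\pm=\sum_k(\pm1)^k\eta_ke_k.
\end{equation}
Note that $|M|/b\le1$, and $M/b\to0$ as $b\to\infty$.

\begin{lemma}\label{lem:size}
Fix $R>0$. For both normalizations and all $r\ge0$,
\begin{equation}\label{eq:tail}
\E\Bigl|\sum_{|t_k|\ge r}(\pm1)^k\eta_ke_k\Bigr|_R^p\le C\Lambda e^{-pr}.
\end{equation}
Moreover, $m^{-1}\sum_ke_k(u)\to\sqrt\pi e^{u^2}$ uniformly on $|u|\le R$, and $|\sum_k(-1)^ke_k|_R\le C$.
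\end{lemma}

\begin{proof}
Lemma~\ref{lem:w} gives $|e_k|_{R+1}\le Ce^{-|t_k|}$. Write $\eta_k=\eta_k'+\eta_k''$ with $\eta_k''=b^{-1}\xi_k\one_{\{|\xi_k|>b\}}$. Then $\eta_k'$ is centered, with variance at most $G(b)\le C\Lambda/m$. Also $\E|\eta_k''|^p\le C\Lambda/m$; in the regular case this follows from $\P[|\xi|>yb]\le G(yb)$.

The norm $|\cdot|_R$ of an analytic function is at most a constant times its $L^2$-norm on the disk of radius $R+1$. So the sum with the $\eta_k'$ has second moment at most $C\Lambda e^{-2r}$. By subadditivity of $y\mapsto y^p$, the sum with the $\eta_k''$ has $p$-th moment at most $C\Lambda e^{-pr}$. This proves \eqref{eq:tail}.

The second claim is the convergence of a Riemann sum. For the third, $|e_k(u)|$ is bounded and unimodal in $k$, while the phases of $(-1)^ke_k(u)$ form a geometric progression with ratio close to $-1$. Summation by parts gives the bound.
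\end{proof}

\subsection{The limit process}
Consider points $x=x_n$ of the bulk with regular normalizations $b=b(n)$. We say that \textbf{(H)} holds if $\eta_1+\dots+\eta_{\lfloor m\rfloor}$ converges in distribution, and either $d\to d_\infty\in\R$ or $|d|\to\infty$. The proof of Lemma~\ref{lem:size} shows that these sums have bounded $p$-th moments. So the limit law is infinitely divisible and has a finite $p$-th moment.

Let $L_{\rm e},L_{\rm o}$ be independent two-sided L\'evy processes having this law at time $2$. Put
\[
L^+(t)=L_{\rm e}(t)+L_{\rm o}(t)+d_\infty t,\qquad L^-=L_{\rm e}-L_{\rm o},\qquad Z^\pm(u)=\int_\R e^{-(t-u)^2}dL^\pm(t).
\]
The paths of $L^\pm$ grow at most polynomially, so integration by parts defines $Z^\pm$ as entire functions. They are jointly stationary on $\R$. Every non-zero shift is ergodic, because it is a Bernoulli shift of the increments of $(L_{\rm e},L_{\rm o})$. Let $\cN^\pm$ be the point process of real zeroes of $Z^\pm$. If $|d|\to\infty$, we leave $Z^+$ undefined and set $\cN^+=0$.

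\subsection{Weak convergence of the random analytic function}

\begin{theorem}\label{thm:loc}
Under {\rm(H)}, $(F^+,F^-)$ converges in distribution to $(e^{u^2}Z^+,e^{u^2}Z^-)$ in the uniform topology on every disk. If $|d|\to\infty$, the statement about $F^+$ is replaced by $F^+/d\to\sqrt\pi e^{u^2}$. If $x_n=x(j_n)$, then any fixed finite family of the counts $X^\pm_{j_n+i}$ converges jointly in distribution to the corresponding counts $\cN^\pm(i,i+1]$.
\end{theorem}

\begin{proof}
By \eqref{eq:tail} and Montel's theorem, $(\Phi^+,\Phi^-)$ is tight. By (H), $m\log\E e^{iv\eta_1}$ converges locally uniformly to $\log\E e^{ivL_{\rm e}(2)}$. For fixed $r$ and $|t_k|\le r$ we have $e_k(u)=e^{u^2-(t_k-u)^2}+o(1)$.

Take a real linear functional of finitely many values of $\sum\eta_ke_k$, the sum running over even $k$ with $|t_k|\le r$. The logarithm of its characteristic function is a Riemann sum with mesh $2/m$. It converges to the corresponding quantity for $e^{u^2}\int_{-r}^re^{-(t-u)^2}dL_{\rm e}(t)$. The odd indices are independent of the even ones and give $L_{\rm o}$. By \eqref{eq:tail} we may let $r\to\infty$. The deterministic terms in \eqref{eq:dec} are covered by Lemma~\ref{lem:size}.

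By Lemma~\ref{lem:small} below, $Z^\pm(0)$ has a bounded density. Hence $Z^\pm$ almost surely has no zero at an integer and, by Bulinskaya's lemma \cite{AW}, no multiple real zero. At such a real analytic function, the zero counts are locally constant in the function and in the endpoints. The continuous mapping theorem gives the last claim.
\end{proof}

\subsection{Statement of the main lemmas}
The next two lemmas are proved in Sections~\ref{sec:win} and~\ref{sec:all}.

\begin{lemma}\label{lem:win}
For both normalizations, each fixed $q\ge1$ and all $1\le r\le r_n$,
\[
\|X_j^\pm\|_q\le C\log(2\Lambda),\qquad\bigl\|X_j^\pm-\E[X_j^\pm\mid\cF_{j,r}]\bigr\|_q\le C\Lambda e^{-cr}.
\]
\end{lemma}

The \emph{edge set} consists of $\{|x|\le2n^{-2/5}\}$, together with $\{|x|\ge n^{2/5}/2\}$ for SP and $\{|x|\ge1-2n^{-2/5}\}$ for WP. It contains every point of $I$ that lies in none of the $\pm W_j$.

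\begin{lemma}\label{lem:edge}
For each fixed $q\ge1$, the number of real zeroes in the edge set has $L^q$-norm at most $Cn^{1/5}\log^5n$, and $\|N_n([-x_*,x_*])\|_q\le Cn$. In the SP and WP cases no moment assumption is needed.
\end{lemma}

\subsection{Mean and variance on a run of windows}

\begin{lemma}\label{lem:run}
Let $\cJ_n$ be sets of consecutive window indices with $|\cJ_n|\to\infty$. Suppose that these windows have regular normalizations with uniform constants, and that {\rm(H)} holds with the same limits for all choices $j_n\in\cJ_n$. Let $(X_j,\cN)$ be one of $(X_j^+,\cN^+)$, $(X_j^-,\cN^-)$ and $(X_j^++X_j^-,\cN^++\cN^-)$. Then
\[
\frac1{|\cJ_n|}\E\sum_{j\in\cJ_n}X_j\to\rho(\cN):=\E\cN(0,1],
\]
\[
\frac1{|\cJ_n|}\Var\sum_{j\in\cJ_n}X_j\to V(\cN):=\sum_{i\in\mathbb Z}\Cov(\cN(0,1],\cN(i,i+1]).
\]
We have $V(\cN)>0$ if and only if $\rho(\cN)>0$. Furthermore, $\rho(\cN^-)>0$.
\end{lemma}

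\begin{proof}
By Theorem~\ref{thm:loc} and the moment bound in Lemma~\ref{lem:win}, $\E X_j$ and $\Cov(X_j,X_{j+i})$ converge for fixed $i$. The convergence is uniform in $j$, since the sequence $j_n$ is arbitrary. The second bound in Lemma~\ref{lem:win} and \eqref{eq:indep} give
\[
|\Cov(X_j,X_{j+i})|\le Ce^{-c\min(|i|,r_n)}.
\]
Since $\sqrt n\,e^{-cr_n}\to0$, both limits follow. The limiting covariances decay exponentially, so $\Var\cN(0,T]=TV(\cN)+O(1)$ for integer $T$.

If $\rho(\cN)=0$, then $\cN=0$ and $V(\cN)=0$. Suppose that $\rho(\cN)>0$ and $V(\cN)=0$. Then $\Var\cN(0,T]$ is bounded over all real $T>0$. Let $\theta$ be the shift by $T_0=1/(2\rho(\cN))$, and let $g=\cN(0,T_0]-\frac12$. The sums $\sum_{i<k}g\circ\theta^i$ are bounded in $L^2$. A weak limit point $\Gamma$ of their Ces\`aro means satisfies $\Gamma-\Gamma\circ\theta=g$.

Since $g\in\frac12+\mathbb Z$, the variable $e^{2\pi i\Gamma}$ changes sign under $\theta$. It is therefore invariant under the ergodic map $\theta^2$, and hence constant. A non-zero constant cannot change sign, so $V(\cN)>0$.

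Finally, $Z^-(0)$ is symmetric and has a density. By ergodicity $Z^-$ takes both signs, so $\rho(\cN^-)>0$.
\end{proof}

\subsection{Proof of Theorems \ref{thm:mean}, \ref{thm:var} and \ref{thm:clt} assuming the main lemmas}
Put
\[
Y_j=X_j^+\one_{\{W_j\subset I\}}+X_j^-\one_{\{-W_j\subset I\}},\qquad\tilde Y_j=\E[Y_j\mid\cF_{j,r_n}].
\]
Lemma~\ref{lem:win} with the crude normalization shows that $\|\tilde Y_j\|_q\le C\log n$ and $\sum_j\|Y_j-\tilde Y_j\|_q\to0$. At most two of the intervals $\pm W_j$ meet $I$ without lying in it. Hence, by Lemma~\ref{lem:edge},
\begin{equation}\label{eq:rem}
\Bigl\|N_n(I)-\sum_j\tilde Y_j\Bigr\|_q\le Cn^{1/5}\log^5n .
\end{equation}
By \eqref{eq:indep}, the sequence $(\tilde Y_j)$ is $4r_n$-dependent. This has two consequences.

First, the Marcinkiewicz--Zygmund inequality, applied to each residue class modulo $4r_n$, gives
\begin{equation}\label{eq:conc}
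\|N_n(I)-\E N_n(I)\|_q\le Cn^{1/4}\log^3n .
\end{equation}
Taking $q=8$ and using the Borel--Cantelli lemma, we get $(N_n(I)-\E N_n(I))/\sqrt n\to0$ almost surely.

Second, we use a theorem of Chen and Shao \cite[Theorem 2.6]{CS}. If a sum of centered $r$-dependent variables $\zeta_j$ has variance $1$, then its Kolmogorov distance from the normal law is at most $75(10r+1)^2\sum_j\E|\zeta_j|^3$. Together with \eqref{eq:rem}, this shows that
\begin{equation}\label{eq:crit}
\text{\eqref{eq:clt} holds whenever }\Var N_n(I)\ge n^{1/2-o(1)}.
\end{equation}

\begin{proof}[Proof of Theorems \ref{thm:mean} and \ref{thm:var} and Corollary \ref{cor}]
We recall classical facts about domains of attraction \cite[Chapter XVII]{Fe}. Under (A), $G$ is regularly varying with index $-\alpha$, the sequence $mG(b_m)$ has a positive finite limit, and $(S_m-m\E[\xi;|\xi|\le b_m])/b_m$ converges to an $\alpha$-stable law.

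Take $b=b_{\lfloor m\rfloor}$ in every window. Potter's bounds for regularly varying functions give \eqref{eq:reg} with $\delta=\alpha/2$. The number $d$ converges under (A1), and $|d|\to\infty$ under (A2). So (H) holds throughout the bulk with the same limits. The process $L^-$ is symmetric $\alpha$-stable. Under (A1), $L^+$ is strictly stable with parameters $(\alpha,\gamma)$. The joint law of $(\cN^+,\cN^-)$ depends only on $(\alpha,\gamma)$.

The indices $j$ for which $I$ contains only $W_j$, only $-W_j$, or both form boundedly many runs. The numbers of such indices, divided by $\sqrt n$, tend to $\ell(I_+\setminus I_-)$, $\ell(I_-\setminus I_+)$ and $\ell(I_+\cap I_-)$. The covariance of the sums over two different runs is $O(1)$, by the covariance bound above.

Now Lemma~\ref{lem:run} and \eqref{eq:rem} give both limits, with mean densities $\rho(\cN^\pm)$ and with $V_\pm=V(\cN^\pm)$, $V_0=V(\cN^++\cN^-)$. They also give the positivity statement, and \eqref{eq:crit} gives \eqref{eq:clt}. The value and properties of $\rho(\cN^\pm)$ are established in Lemmas~\ref{lem:rho} and~\ref{lem:less}.

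If $\alpha=2$ and $\E\xi=0$, then $L^+$ and $L^-$ are independent Brownian motions. So $V_+=V_-=:V$ and $V_0=2V$. If $\alpha=2$ and $\E\xi\ne0$, then $\cN^+=0$. This proves the corollary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:clt}]
The upper bounds follow from \eqref{eq:rem} and \eqref{eq:conc}. By \eqref{eq:crit}, it remains to prove the lower bounds. Fix $0<\eps<1/100$.

\smallskip\noindent\emph{A regular scale.}
Let $\delta=\eps p_0/2$, $s_*=p_0^{-1}\log n$, and $g(s)=\delta s+\log G(e^s)$ for $s\ge0$. The function $g$ is continuous. Since $G(y)\le Cy^{-p_0}$, we have $g<-\frac12\log n$ on $[s_*,\infty)$.

Since $G$ is non-increasing, the positive variation of $g$ on $[0,s_*]$ is at most $\delta s_*=\frac\eps2\log n$. This bounds the measure of the set of levels $\lambda$ that are crossed upwards, meaning that $g(s)<\lambda<g(s')$ for some $s<s'\le s_*$. So there is a level $\lambda$ that is not crossed upwards and satisfies
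\[
(\tfrac12-3\eps)\log n\le-\lambda\le(\tfrac12-2\eps)\log n .
\]
Let $s_0=\inf\{s:g(s)<\lambda\}$. Then $g\ge\lambda$ on $[0,s_0]$ and $g\le\lambda$ on $[s_0,\infty)$. In other words, $b=e^{s_0}$ and $m_n=1/G(b)$ satisfy \eqref{eq:reg} with $C=c=1$. Also $m_n=e^{\delta s_0-\lambda}\in[n^{1/2-3\eps},n^{1/2-\eps}]$.

\smallskip\noindent\emph{The lower bounds.}
Let $\cJ_n$ consist of $\lfloor m_n/\log n\rfloor$ consecutive integers starting at $\lfloor m_n/2\rfloor$. Uniformly in $j\in\cJ_n$ we have $x(j)\to0$ and $m(x(j))\sim m_n$. So $b$ is a regular normalization for all these windows. The interval $I$ contains all the $-W_j$, $j\in\cJ_n$, and either all or none of the $W_j$.

By tightness, every subsequence has a further subsequence along which Lemma~\ref{lem:run} applies. Along it, the mean and the variance of $\sum_{j\in\cJ_n}\tilde Y_j$ are at least $c|\cJ_n|$.

This sum is independent of the sum of all other $\tilde Y_j$, once we discard the $O(r_n)$ terms adjacent to $\cJ_n$. The discarded terms have total $L^2$-norm $O(\log^3n)$. By \eqref{eq:rem}, the mean and the variance of $N_n(I)$ are thus eventually at least $n^{1/2-4\eps}$ along this subsequence. Since the first subsequence was arbitrary, the same holds for all large $n$. Let $\eps\to0$.
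\end{proof}

\section{The zero intensity of the stable limit process}\label{sec:int}

Let $Z(u)=\int e^{-(t-u)^2}dL(t)$, where $L$ is strictly stable with parameters $(\alpha,\gamma)$, and let $\cN$ be its process of real zeroes. This is the limit $Z^+$ for coefficients distributed as $L(1)$. Hence $\E|Z|_R^p<\infty$, the variable $Z(0)$ has a bounded density, and the real zeroes are simple.

\begin{lemma}\label{lem:rho}
The intensity $\rho(\cN)$ equals $\rho(\alpha,\gamma)$.
\end{lemma}

\begin{proof}
Let $Q=Z'/Z$. Near a simple zero $u_0$ we have $Q(u)\sim1/(u-u_0)$, and $\int_\R\log|1+ih/u|\,du=\pi h$. Therefore, almost surely,
\begin{equation}\label{eq:count}
\cN(0,1]=\lim_{h\downarrow0}\frac1{\pi h}\int_0^1\log|1+ihQ(u)|\,du .
\end{equation}
The variable $A=1+\log(|Z|_{12}/|Z(0)|)$ has all moments. By Lemma~\ref{lem:cartan}, the set $\{u\in[0,1]:|Q(u)|>y\}$ has measure at most $CA^2/y$. So the expression under the limit in \eqref{eq:count} is at most
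\[
\frac{CA^2}h\int_0^\infty\frac{h^2\,dy}{1+h^2y^2}\le CA^2 .
\]
Dominated convergence, stationarity and the Poisson formula for the half-plane now give
\begin{equation}\label{eq:poisson}
\rho(\cN)=\lim_{h\downarrow0}\frac{\E\log|1+ihQ(0)|}{\pi h}=\lim_{h\downarrow0}\frac1{\pi^2}\int_\R\frac{\E\log|1+wQ(0)|}{w^2+h^2}\,dw .
\end{equation}
Fubini's theorem applies because $\log|1+wQ(0)|\le\log(1+|w|)+\log(1+|Q(0)|)$.

At $v>0$, the characteristic function of $Z(0)+wZ'(0)=\int e^{-t^2}(1+2wt)\,dL(t)$ equals $\exp(-\Psi(w)v^\alpha)$, where
\[
\Psi(w)=c\sqrt{\pi/\alpha}\,\bigl(\mathsf A(a)-i\gamma\mathsf B(a)\bigr),\qquad a=w\sqrt{2/\alpha}.
\]
We use the identity $\log|y|=\int_0^\infty(e^{-v}-\cos vy)\,dv/v$. Its partial integrals over $[0,T]$, $T\ge1$, are $O(1+|\log|y||)$, so we may take expectations. Frullani's integral gives
\[
\E\log|1+wQ(0)|=\RE\int_0^\infty\bigl(e^{-\Psi(0)v^\alpha}-e^{-\Psi(w)v^\alpha}\bigr)\frac{dv}v=\frac1\alpha\log\Bigl|\frac{\Psi(w)}{\Psi(0)}\Bigr| .
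\]
This function of $w$ is even and continuous. It is $O(w^2)$ at $0$ and $O(\log|w|)$ at infinity. So we may put $h=0$ in \eqref{eq:poisson}, and the substitution $a=w\sqrt{2/\alpha}$ yields \eqref{eq:rho}.
\end{proof}

\begin{lemma}\label{lem:less}
The constants $\rho(\alpha,\gamma)$ have the properties stated in Theorem~\ref{thm:mean}.
\end{lemma}

\begin{proof}
For $\alpha=2$ we have $\mathsf A(a)=1+a^2$, whence $\rho(2,0)=1/\pi$. The bound $|\mathsf B|\le\mathsf A$ gives $\rho(\alpha,\gamma)\le\rho(\alpha,0)$. The variable $Z(0)$ is distributed as a positive multiple of $L(1)$. If it takes both signs, then $Z$ has zeroes by ergodicity. Otherwise $L$ is monotone and $Z$ has no real zeroes.

Now let $\alpha<2$ and $\gamma=0$. Then $L$ is a Brownian motion run with an independent $\alpha/2$-stable subordinator $\mathcal S$. Given $\mathcal S$, the process $Z$ is centered Gaussian with covariance
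\[
K(u,v)=e^{-(u-v)^2/2}\,\Theta\Bigl(\frac{u+v}2\Bigr),\qquad\Theta(u)=\int e^{-2(t-u)^2}d\mathcal S(t).
\]
By the Kac--Rice formula \cite{EK}, $\pi\rho(\alpha,0)=\E\sqrt{Y(0)}$, where
\[
Y(u)=\partial_u\partial_v\log K(u,v)\big|_{v=u}=1+\tfrac14(\log\Theta)''(u)\ge0 .
\]
Since $(\log\Theta)'$ is stationary, $T^{-1}\int_0^TY(u)\,du\to1$ in probability. The ergodic theorem gives $\E Y(0)=1$.

By Jensen's inequality, $\pi\rho(\alpha,0)\le1$, with equality only if $Y\equiv1$. In that case $\log\Theta$ would be affine, hence constant by stationarity, hence deterministic by ergodicity. But $\Theta(0)$ is a non-degenerate stable variable.
\end{proof}

\section{Moments and localization of the number of zeroes in a window}\label{sec:win}

In this section $F$ stands for $F^+$ or $F^-$, with either normalization.

\subsection{Estimating the probability of small values}

\begin{lemma}\label{lem:small}
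For $u\in[0,3]$, $y\in\R$ and $\eps\ge e^{-r_n}$ we have $\P[|F(u)-y|\le\eps]\le C\eps$.
\end{lemma}

\begin{proof}
Let $\varphi$ be the characteristic function of $F(u)$. By Esseen's inequality \cite[Chapter III]{Pe}, the probability is at most $C_0\eps\int_0^{1/\eps}|\varphi(v)|\,dv$. It suffices to bound the integral over $[1,e^{r_n}]$. With $\tilde\xi=\xi_0-\xi_1$ we have
\[
|\varphi(v)|\le\exp\bigl(-\tfrac12\E\,\Sigma(v\tilde\xi/b)\bigr),\qquad\Sigma(z)=\sum_k\bigl(1-\cos(ze_k(u))\bigr).
\]
We claim that
\begin{align}
\Sigma(z)&\ge cm\min(1,z^2)&&\text{for }|z|\le\sqrt m,\label{eq:S1}\\
\Sigma(z)&\ge cm\min(1,z^2)/\log n&&\text{for }|z|\le e^{2r_n}.\label{eq:S2}
\end{align}
For \eqref{eq:S1}, keep the indices with $t_k\in[u+1,u+2]$. For these, $e_k(u)=g(t_k)+O(1/m)$ with $g(t)=e^{u^2-(t-u)^2}$, and both $g$ and $-g'$ lie between positive constants. This settles the case $|z|\le c$. For $c\le|z|\le\sqrt m$, the retained terms sum to
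\[
m\int_{u+1}^{u+2}\bigl(1-\cos(zg(t))\bigr)dt+O(1+|z|)\ge cm .
\]
For $\sqrt m\le|z|\le e^{2r_n}$, keep the indices with $(t_k-u)^2-u^2-\log|z|\in[1,2]$. There are at least $cm/\log n$ of them. By \eqref{eq:w} they satisfy $|z|e_k(u)\in[e^{-3},1]$. This gives \eqref{eq:S2}.

By Lemma~\ref{lem:sym}, $\E\min(1,\tilde\xi^2/s^2)\ge cG(s)$ for all $s>0$. Also $\P[|\tilde\xi|>e^{r_n}]\le Ce^{-p_0r_n}$. So \eqref{eq:S2} gives
\[
\E\,\Sigma(v\tilde\xi/b)\ge cmG(b/v)/\log n-1,\qquad1\le v\le e^{r_n}.
\]
In the crude case the right-hand side exceeds $4r_n$, and we are done. In the regular case it exceeds $4r_n$ for $v\ge m^{1/3}$, by \eqref{eq:reg} and the monotonicity of $G$. For $1\le v\le m^{1/3}$, we use \eqref{eq:S1} and $\P[|\tilde\xi|>2b]\le2G(b)\le C/m$ to get $\E\,\Sigma(v\tilde\xi/b)\ge cv^\delta-C$. The integral is again bounded.
\end{proof}

\subsection{Proof of Lemma \ref{lem:win}}
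Write $X=X_j^\pm$. In the variable $u$, the window is contained in $[0,2]$. Let $\mathcal A$ be the event that $\min_{[0,2]}|F|\le1$.

On $\mathcal A$ we have $|F|_{12}\le C(1+|\Phi^\pm|_{12})$. For $F^-$ this is immediate from \eqref{eq:dec} and Lemma~\ref{lem:size}. For $F^+$, the function $m^{-1}\sum e_k$ is at least $1$ on $[0,2]$, so $\mathcal A$ forces $|d|\le1+|\Phi^+|_{12}$. Thus \eqref{eq:tail} gives
\begin{equation}\label{eq:big}
\P[\mathcal A,\ |F|_{12}>K]\le C\Lambda K^{-p},\qquad K\ge1 .
\end{equation}

\smallskip\noindent\emph{Moments.}
Outside $\mathcal A$ we have $X=0$. By Jensen's formula, $X\le\log(|F|_{12}/|F(0)|)$ whenever $F(0)\ne0$. So \eqref{eq:big} and Lemma~\ref{lem:small} give $\P[X>2y]\le C\Lambda e^{-py}$ for $0\le y\le r_n$. By Lemma~\ref{lem:edge} and the Cauchy--Schwarz inequality, the event $\{X>2r_n\}$ contributes at most $Cn^q(\Lambda e^{-pr_n})^{1/2}=o(1)$ to $\E X^q$. The first bound follows.

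\smallskip\noindent\emph{Localization.}
Replace the $\xi_k$ with $|t_k|>r$ by independent copies. This turns $F$ and $X$ into $\hat F$ and $\hat X$. Put $\eps=e^{-r/2}$, and suppose that
\begin{enumerate}
\item[(i)] $|F-\hat F|\le\eps$ and $|F'-\hat F'|\le\eps$ on $[0,2]$;
\item[(ii)] $|F|>\eps$ at both endpoints of the window;
\item[(iii)] $\max(|F|,|F'|)>\eps$ on $[0,2]$.
\end{enumerate}
Then no convex combination of $F$ and $\hat F$ has a multiple zero in the window or a zero at an endpoint. Hence $X=\hat X$.

By \eqref{eq:tail} and Cauchy's estimate, (i) fails with probability at most $C\Lambda e^{-pr/2}$. By Lemma~\ref{lem:small}, (ii) fails with probability at most $C\eps$.

If (iii) fails, then $\mathcal A$ occurs. If in addition $|F|_{12}\le\eps^{-1/4}$, Taylor's formula shows that $|F|\le C\eps^{3/4}$ on a subinterval of $[0,3]$ of length $\eps^{1/2}$. By Lemma~\ref{lem:small}, the expected measure of $\{u\in[0,3]:|F(u)|\le C\eps^{3/4}\}$ is at most $C\eps^{3/4}$. Markov's inequality and \eqref{eq:big} show that (iii) fails with probability at most $C\eps^{1/4}+C\Lambda\eps^{p/4}$.

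Altogether $\P[X\ne\hat X]\le C\Lambda e^{-pr/8}$. By the inequalities of Jensen and H\"older,
\[
\|X-\E[X\mid\cF_{j,r}]\|_q\le\|X-\hat X\|_q\le2\|X\|_{2q}\,\P[X\ne\hat X]^{1/(2q)}\le C\Lambda e^{-cr}.
\]
This completes the proof. \qed

\section{Polynomials with arbitrary coefficients and zeroes near the edges}\label{sec:all}

Except in the last part of Section~\ref{sec:edge}, $P_n$ is now spherical or Weyl, and the law of $\xi$ is only assumed to be non-degenerate. Fix a sign and put
\[
U(\zeta)=\log|P_n(\pm e^\zeta)|,\qquad H(\tau)=\max_{0\le k\le n}\bigl(\log|f_k\xi_k|+k\tau\bigr).
\]
If $P_n\not\equiv0$, then $H$ is convex and piecewise affine with slopes in $\{0,\dots,n\}$, and $U(\zeta)\le H(\RE\zeta)+\log(n+1)$.

Suppose that $H$ has slope $\nu$ throughout $(\RE\zeta-2,\RE\zeta+2)$. Then the modulus of the $k$-th term of $P_n(\pm e^\zeta)$ is at most $e^{-2|k-\nu|}$ times that of the $\nu$-th term. Hence
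\begin{equation}\label{eq:far}
|U(\zeta)-H(\RE\zeta)|\le1\quad\text{if $\RE\zeta$ is at distance at least $2$ from all corners of $H$.}
\end{equation}

\subsection{Approximation by the maximal term}

\begin{lemma}\label{lem:good}
There is an event $\cE_n$ with $\P[\cE_n^c]\le Ce^{-cr_n}$ on which $P_n\not\equiv0$ and
\[
\int_J|U(\tau+iy)-H(\tau)|^2d\tau\le C|J|\log^6n
\]
for all $y\in\R$ and all intervals $J$ of length at least $1/n$.
\end{lemma}

\begin{proof}
\emph{A fixed point.}
Condition on two of the coefficients and call the other indices free. Let $\zeta\in\mathbb C$ depend only on these two coefficients. Put
\[
a_k=f_k(\pm e^\zeta)^k,\qquad g(u)=\sum_ka_k\xi_ke^{ku},\qquad\|g\|=\max_{0\le u\le1/n}|g(u)| .
\]
Write $r=r_n$ and $\beta=(12rn)^{-3r}$. Since $(n-1)\P[\xi\ne0]>r$, there is $t>0$ with
\[
\sum_{k\text{ free}}\P[|a_k\xi_k|>t]\le r\le\sum_{k\text{ free}}\P[|a_k\xi_k|\ge t].
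\]
By Chernoff's bound, with probability at least $1-e^{-cr}$, at most $3r$ of all the numbers $|a_k\xi_k|$ exceed $t$. Applying Lemma~\ref{lem:turan} to these terms, we obtain
\begin{equation}\label{eq:t1}
\|g\|\ge\beta e^{H(\RE\zeta)}-e(n+1)t .
\end{equation}

Next, generate each free $\xi_k$ by tossing a fair coin to choose between two independent copies $\xi_k',\xi_k''$. By Lemma~\ref{lem:sym} and Chernoff's bound, with probability at least $1-e^{-cr}$ there are $s=\lceil cr\rceil\le r$ free indices with $|a_k||\xi_k'-\xi_k''|\ge ct$. Condition on everything except the coins of $s$ such indices.

By Lemma~\ref{lem:turan}, different outcomes of these coins give functions $g$ at distance at least $c\beta t$ from each other. So at most one of the $2^s$ outcomes has $\|g\|<c\beta t/2$. Combining this with \eqref{eq:t1}, we get
\begin{equation}\label{eq:t2}
\log\|g\|\ge H(\RE\zeta)-C\log^3n\quad\text{with probability at least }1-Ce^{-cr}.
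\end{equation}

\smallskip\noindent\emph{All points.}
Every corner of $H$ is one of the points $\tau_{jk}$ where two of the lines defining $H$ meet, and $\tau_{jk}$ depends only on $\xi_j$ and $\xi_k$. Let $\cE_n$ be the event that $P_n\not\equiv0$ and that the inequality in \eqref{eq:t2} holds at all the $O(n^4)$ points $\tau_{jk}+(l+il')/n$ with integers $|l|,|l'|\le4n$. A union bound gives the stated probability.

Recall \eqref{eq:far}, and note that $U$ is $2\pi i$-periodic and $H$ is $n$-Lipschitz. On $\cE_n$, therefore, every $\zeta\in\mathbb C$ is within $3/n$ of a point where $U\ge H(\RE\zeta)-C\log^3n$. On the disk of radius $12/n$ about $\zeta$ we have $U\le H(\RE\zeta)+C\log n$. Lemma~\ref{lem:cartan} gives the claim for the horizontal segment of length $2/n$ centered at $\zeta$. Covering $J+iy$ by such segments completes the proof.
\end{proof}

\subsection{Counting the zeroes}
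Let $\mathsf N(J)$ be the number of zeroes of $\tau\mapsto P_n(\pm e^\tau)$ in $J$.

\begin{lemma}\label{lem:cnt}
Let $J$ be a deterministic closed interval, possibly unbounded. Let $k_-\le k_+$ be such that, for all $\tau\in J$, the sequence $f_ke^{k\tau}$ is non-decreasing for $k\le k_-$ and non-increasing for $k\ge k_+$. Put $D=k_+-k_-$. There is a random variable $R\ge1$ with $\|R\|_q\le C\log n$ for each fixed $q$ such that, on $\cE_n$ and for $1/n\le h\le1$,
\begin{align}
\mathsf N(J)&\le C(R+D)\log^4n,\label{eq:c1}\\
\mathsf N(J)&\le CR\log^4n+C_0hD+\frac1{\pi h}\int_J\bigl(U(\tau+ih)-U(\tau)\bigr)_+d\tau.\label{eq:c2}
\end{align}
The integral may be omitted if $|J|\le2h$.
\end{lemma}

\begin{proof}
For a test function $\phi$ on $\mathbb C$, Green's formula gives
\begin{equation}\label{eq:green}
2\pi\sum_{\zeta:\,P_n(\pm e^\zeta)=0}\phi(\zeta)=\iint\phi(\tau+iy)\,dH'(\tau)\,dy+\int(U-H)\,\Delta\phi .
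\end{equation}
Take a smooth bump at scale $s\ge1/n$. By Lemma~\ref{lem:good}, $\mathsf N([\tau-s,\tau+s])$ is at most $C\log^3n$ plus $C_0s$ times the increase of $H'$ on $(\tau-2s,\tau+2s)$.

Let $J'$ be an interval in whose interior $H'$ increases by at most $D'$. For $1/n\le h\le2$ we claim that
\begin{equation}\label{eq:ends}
\mathsf N(\{\tau\in J':\operatorname{dist}(\tau,\partial J')\le h\})\le C\log^4n+C_0hD'.
\end{equation}
Within distance $4/n$ of $\partial J'$ there are $O(\log^3n)$ zeroes, because $0\le H'\le n$. Cover the rest of the set by intervals whose doubles lie in $J'$, using boundedly many of each dyadic size between $1/n$ and $h$. Summing the previous bound gives \eqref{eq:ends}. In particular, by \eqref{eq:far}, an interval on which $H$ is affine contains at most $C\log^4n$ zeroes.

Suppose that $H$ has slope $\nu>k_+$ on a subinterval of $J$. Then $|\xi_\nu|>|\xi_k|$ for $k_+\le k<\nu$, so $|\xi_\nu|$ is a strict record of $|\xi_{k_+}|,\dots,|\xi_n|$. Similarly, a slope $\nu<k_-$ gives a strict record of $|\xi_{k_-}|,\dots,|\xi_0|$. Let $R-1$ be the total number of these records. After breaking ties at random, the record indicators in each sequence are independent with means $1,\frac12,\frac13,\dots$. So $\|R\|_q\le C\log n$.

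Thus $J$ is the union of at most $R-1$ intervals on which $H$ is affine and at most one interval $J'$ inside which $k_-\le H'\le k_+$. The latter splits into at most $D+1$ affine pieces, which proves \eqref{eq:c1}. If $|J'|\le2h$, then \eqref{eq:ends} gives \eqref{eq:c2} without the integral.

Otherwise, take a smooth $\chi$ supported in $J'$ with $0\le\chi\le1$ and $|\chi''|\le C_0h^{-2}$, equal to $1$ at distance at least $h$ from $\partial J'$. (An unbounded $J'$ is exhausted by bounded intervals.) Let $\phi(\tau+iy)=\chi(\tau)(1-|y|/h)_+$. Its Laplacian is the measure
\[
\chi''(\tau)(1-|y|/h)_+\,d\tau\,dy+h^{-1}\chi(\tau)\,d\tau\,(\delta_h+\delta_{-h}-2\delta_0)(dy),
\]
and \eqref{eq:green} remains valid by mollification. Using $U(\bar\zeta)=U(\zeta)$ and Lemma~\ref{lem:good}, we bound its right-hand side by
\[
hD+C\log^3n+\frac2h\int\chi(\tau)\bigl(U(\tau+ih)-U(\tau)\bigr)d\tau .
\]
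Together with \eqref{eq:ends}, this proves \eqref{eq:c2}.
\end{proof}

\subsection{Proof of Lemma \ref{lem:edge}}\label{sec:edge}
\emph{SP and WP.}
We have $N_n(\R)\le n$. This gives the second claim and makes $\cE_n^c$ negligible. The order of the zero at the origin has a geometric tail.

In Lemma~\ref{lem:cnt} we take for $k_\pm$ the maximizers of $f_kx^k$ at the two ends of the interval. They equal $\min(\mu,n)+O(1)$; see the proof of Lemma~\ref{lem:w}. For $0<|x|\le2n^{-2/5}$, and for $|x|\ge n^{2/5}/2$ in the SP case, $D\le Cn^{1/5}$. For $|x|\ge1$ in the WP case we take $k_\pm=n$, so $D=0$. On these sets we use \eqref{eq:c1}.

For $1-2n^{-2/5}\le|x|\le1$ in the WP case, $D\le Cn^{3/5}$. Here we use \eqref{eq:c2} without the integral, with $h=2n^{-2/5}$.

\smallskip\noindent\emph{FAF and HAF.}
Here $\E|\xi|^{p_0}<\infty$. We use Jensen's inequality at the origin, as in \cite{IM,FK}. Let $n^{-1/2}\le s\le x_*$. Fix $\lambda>1$, with $\lambda^2x_*<1$ in the HAF case.

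For small $c$, the first index $T$ with $|\xi_T|\ge c$ has a geometric tail. Cauchy's estimate and $f_k^2\ge n^k/k!$ give $|P_n|_s\ge c/\sqrt{T!}$. The sum $\sum f_k^2y^{2k}$ equals $e^{ny^2}$ or $(1-y^2)^{-n}$, so $|P_n|_{\lambda s}\le e^{Cns^2}\sum_k|\xi_k|\lambda^{-k}$. Hence the number of zeroes in the disk $|z|\le s$ is at most
\[
C\log\frac{|P_n|_{\lambda s}}{|P_n|_s}\le C\Bigl(ns^2+T^2+\log\bigl(1+\textstyle\sum_k|\xi_k|\lambda^{-k}\bigr)\Bigr).
\]
Its $L^q$-norm is at most $Cns^2$. Take $s=2n^{-2/5}$ and $s=x_*$. \qed

\subsection{Relative anti-concentration}

\begin{lemma}\label{lem:ratio}
For $n\ge n_0(\xi)$, $x$ in the bulk, $0\le h\le1$ and $1\le\lambda\le\log^{16}n$,
\[
\P\bigl[|P_n(\pm xe^{ih})|>C_0\lambda^4|P_n(\pm x)|\bigr]\le C_0\lambda^{-1/2}.
\]
\end{lemma}

\begin{proof}
By log-concavity, $w_{k_0+j+l}\le w_{k_0+j}w_{k_0+l}$ when $j$ and $l$ have the same sign. Together with Lemma~\ref{lem:w}, this gives, for $y>0$ and $1/m\le\eps\le1$,
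\begin{equation}\label{eq:ww}
\sum_{k:\,w_k\le y}w_k\le C_0my,\qquad\#\{k:y\le w_k\le ye^\eps\}\le C_0m\sqrt\eps .
\end{equation}

Let $a$ be a median of $\xi$. Put $\xi^\circ=\xi-a$, $Y_k=w_k(\xi_k-a)$ and $G_0(y)=\E\min(1,|\xi^\circ/y|^2)$. By continuity there is $B>0$ with
\[
\sum_{k=0}^n\E\min(1,Y_k^2/B^2)=\lambda .
\]
At least $m/C_0$ weights exceed $1/2$, so
\begin{equation}\label{eq:GB}
\P[|\xi^\circ|>B]\le G_0(B)\le C_0\lambda/m .
\end{equation}
In particular $B\to\infty$ uniformly, and we may assume $B\ge|a|$. Put $Y^*=\max(B,\max_k|Y_k|)$. We have to compare
\[
T_0=\sum_k(\pm1)^kw_k\xi_k\qquad\text{and}\qquad T_h=\sum_k(\pm e^{ih})^kw_k\xi_k .
\]

\smallskip\noindent\emph{Upper bound for $T_h$.}
Let $a'=a+\E[\xi^\circ;|\xi^\circ|\le B]$, so that $|a'|\le2B$. We have
\[
w_k\xi_k=a'w_k+Y_k\one_{\{|Y_k|>B\}}+\bigl(Y_k\one_{\{|Y_k|\le B\}}-\E[Y_k;|Y_k|\le B]\bigr)+w_k\E[\xi^\circ;B<|\xi^\circ|\le B/w_k].
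\]
The number of non-zero terms of the second kind has mean and variance at most $\lambda$. The terms of the third kind are centered, with total variance at most $\lambda B^2$. By \eqref{eq:ww} and \eqref{eq:GB}, the moduli of the terms of the fourth kind sum to at most $C_0mB\,\P[|\xi^\circ|>B]\le C_0\lambda B$.

By Chebyshev's inequality, with probability at least $1-C_0/\lambda$,
\[
\Bigl|T_s-a'\sum_k(\pm e^{is})^kw_k\Bigr|\le C_0\lambda Y^*\qquad\text{for }s\in\{0,h\}.
\]
For the plus sign, $|\sum e^{ikh}w_k|\le\sum w_k$. For the minus sign, $|\sum(-e^{ih})^kw_k|\le C_0$ by summation by parts. In both cases it follows that
\begin{equation}\label{eq:up}
|T_h|\le|T_0|+C_0\lambda Y^*.
\end{equation}

\smallskip\noindent\emph{Lower bound for $T_0$.}
Esseen's concentration inequality \cite[Chapter III]{Pe} gives
\[
\P[|T_0|\le B]\le C_0\Bigl(\sum_k\E\min(1,\tilde Y_k^2/B^2)\Bigr)^{-1/2},
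\]
where $\tilde Y_k$ here denotes the symmetrization of $Y_k$. Since $Y_k$ has median $0$, we have $\P[|Y_k|>y]\le2\P[|\tilde Y_k|>y]$. So the sum is at least $\lambda/2$, and $\P[|T_0|\le B]\le C_0\lambda^{-1/2}$.

Let $\eps=\lambda^{-3}/10$ and $\mathcal A_k=\{|Y_k|>B,\ |T_0|\le\eps|Y_k|\}$. Let $T^{(k)}$ be $T_0$ with $\xi_k$ replaced by an independent copy $\xi'$. By \eqref{eq:GB},
\[
\P[|\xi'-a|>\eps B]\le\eps^{-2}G_0(B)\le\tfrac12 .
\]
On $\mathcal A_k\cap\{|\xi'-a|\le\eps B\}$ we have $\bigl||T^{(k)}|-|Y_k|\bigr|\le2\eps|Y_k|$. The pair $(T^{(k)},\xi_k)$ has the law of $(T_0,\xi)$, with $\xi$ independent of $T_0$. Therefore
\[
\sum_k\P[\mathcal A_k]\le2\,\E\Bigl[\one_{\{|\xi^\circ|>B\}}\#\bigl\{k\le n:\bigl||T_0|-w_k|\xi^\circ|\bigr|\le2\eps w_k|\xi^\circ|\bigr\}\Bigr]\le C_0\lambda\sqrt\eps\le C_0\lambda^{-1/2},
\]
again by \eqref{eq:ww} and \eqref{eq:GB}. Thus $|T_0|\ge\eps Y^*$ with probability at least $1-C_0\lambda^{-1/2}$. Insert this into \eqref{eq:up}.
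\end{proof}

\subsection{Proof of Theorem \ref{thm:all}}
(a) The edge set and the event $\cE_n^c$ contribute $o(\sqrt n)$ to the mean. In the variable $\tau=\log x$, cut the bulk at the integers into $O(\log n)$ intervals $J$. Let $m_J$ be the maximum of $m$ on $J$, and put $h=1/m_J$. Since $d\mu/d\tau=m^2/2$, Lemma~\ref{lem:cnt} applies with $D\le C_0m_J^2$.

Let $\Xi(\tau)=(U(\tau+ih)-U(\tau))_+$, and let $y_*=\log(C_0\lambda^4)$ with $\lambda=\log^{16}n$. By Lemma~\ref{lem:ratio},
\[
\E[\Xi(\tau);\,\cE_n,\,\Xi(\tau)\le y_*]\le C_0,\qquad\P[\cE_n,\,\Xi(\tau)>y_*]\le C_0\log^{-8}n .
\]
By Lemma~\ref{lem:good}, $\int_J\Xi^2\le C\log^6n$ on $\cE_n$. The Cauchy--Schwarz inequality gives $\E[\one_{\cE_n}\int_J\Xi]\le C_0+C/\log n$. So \eqref{eq:c2} yields
\[
\E[\mathsf N(J);\cE_n]\le C\log^5n+C_0m_J .
\]
Finally, $m(e^\tau)\le2\sqrt n\,e^{-|\tau|}$ in the bulk, so $\sum_Jm_J\le C_0\sqrt n$. Summing over $J$ and over both signs proves (a).

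\smallskip
(b) Consider the complete metric space of symmetric probability densities with a finite $q$-th moment, under the distance $\int(1+|y|^q)|g_1-g_2|\,dy$. For fixed $n$, the mean $\E N_n(\R)$ is continuous on this space, because $N_n(\R)\le n$.

Fix $\alpha\in(q,2)$. The compactly supported densities are dense, and so are their proper mixtures with a symmetric $\alpha$-stable density. By Theorem~\ref{thm:mean}, $n^{-1/2}\E N_n(\R)$ tends to $\ell(\R)/\pi$ on the first class and to $\rho(\alpha,0)\ell(\R)<\ell(\R)/\pi$ on the second. Choose $c_1<c_2$ strictly between these two numbers.

For each $k$, the densities with $\E N_n(\R)>c_2\sqrt n$ for some $n\ge k$ form an open dense set. So do those with $\E N_n(\R)<c_1\sqrt n$ for some $n\ge k$. By Baire's theorem, some density lies in all these sets. \qed

\section{Auxiliary lemmas}\label{sec:aux}

\begin{proof}[Proof of Lemma \ref{lem:w}]
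We have $(w_{k+1}/w_k)^2=(n-\kappa k)x^2/(k+1)$, where $k<n$ in the polynomial cases. This ratio is non-increasing in $k$. It is at least $1$ exactly when $k\le\mu-(1+\kappa x^2)^{-1}$. This gives log-concavity and the location of the maximum.

In the bulk, $\mu\ge cm^2$ and $n-\kappa\mu\ge cm^2$. For WP we also have $n-\mu\ge n^{3/5}$. So $f_k>0$ for all integers $k$ with $|t_k|\le r_n$. Using $(n-\kappa\mu)x^2=\mu$ and $\frac1\mu+\frac\kappa{n-\kappa\mu}=\frac4{m^2}$, we get for these $k$
\begin{align*}
2\log\frac{w_{k+1}}{w_k}&=\log\Bigl(1-\kappa\frac{k-\mu}{n-\kappa\mu}\Bigr)-\log\Bigl(1+\frac{k+1-\mu}\mu\Bigr)\\
&=-\frac{4(k-\mu)}{m^2}+O\Bigl(\frac1{m^2}+\frac{(k-\mu)^2}{m^4}\Bigr).
\end{align*}
Summation from $k_0$ gives \eqref{eq:w}. The exponential bound follows from \eqref{eq:w} for $|t_k|\le A+1$, and from log-concavity beyond that range.
\end{proof}

\begin{lemma}\label{lem:sym}
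There is $c>0$ such that $\P[|\xi_0-\xi_1|\ge cy]\ge c\,\P[|\xi|\ge y]$ for all $y>0$.
\end{lemma}

\begin{proof}
Choose $y_0>0$ with $\P[|\xi|\le y_0/2]\ge\frac12$. For $y\ge y_0$, independence gives $\P[|\xi_0-\xi_1|\ge y/2]\ge\frac12\P[|\xi|\ge y]$. For $y\le y_0$, non-degeneracy gives $\P[|\xi_0-\xi_1|\ge cy_0]\ge c$ when $c$ is small.
\end{proof}

The last two lemmas are classical. The first is a weak form of Tur\'an's lemma.

\begin{lemma}\label{lem:turan}
If $k_1,\dots,k_s\in\{0,\dots,n\}$ are distinct and $g(u)=\sum_{l=1}^sc_le^{k_lu}$, then
\[
\max_{0\le u\le1/n}|g(u)|\ge(4sn)^{-s}\max_l|c_l| .
\]
\end{lemma}

\begin{proof}
Let $h=1/(sn)$. The nodes $z_l=e^{k_lh}$ lie in $[1,e]$ and are $h$-separated. Write $\prod_{l'\ne l}\frac{z-z_{l'}}{z_l-z_{l'}}=\sum_{j<s}q_jz^j$. Then $c_l=\sum_jq_jg(jh)$ and $\sum_j|q_j|\le(4/h)^{s-1}$.
\end{proof}

\begin{lemma}\label{lem:cartan}
Let $g$ be analytic on $|z|\le12$ with $|g|_{12}\le1$ and $|g|_3\ge e^{-A}$, where $A\ge1$. Then $g=e^\psi\prod_j(z-z_j)$ on $|z|<6$, with at most $C_0A$ factors, $|z_j|\le6$, and $|\RE\psi|+|\psi'|\le C_0A$ on $|z|\le4$. Consequently $\int_{-1}^1\log^2|g|\le C_0A^2$, and the set $\{u\in[-1,1]:|g'(u)/g(u)|>y\}$ has measure at most $C_0A^2/y$.
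\end{lemma}

\begin{proof}
Let $z_j$ be the zeroes of $g$ in $|z|\le6$, and let $|g(z_0)|\ge e^{-A}$ with $|z_0|\le3$. The Blaschke factor of each $z_j$ in the disk of radius $12$ has modulus at most $2/3$ at $z_0$. So there are at most $C_0A$ zeroes.

By the maximum principle, $|g/\prod(z-z_j)|\le1$. At $z_0$ this quotient has modulus at least $e^{-C_0A}$. Harnack's inequality for the non-negative harmonic function $-\RE\psi$ gives the bounds on $\psi$, and the integral bound follows.

Finally, $|g'/g|\le C_0A/\min(1,\min_j|u-z_j|)$ on $[-1,1]$, which gives the last claim.
\end{proof}

\end{document}
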